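\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hfin}{\mathcal{H}_{\rm fin}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of quantum Ornstein-Uhlenbeck hypercontractivity]{A short proof of hypercontractivity for a family of quantum Ornstein-Uhlenbeck semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Xu and Zhang proved that the quantum Ornstein-Uhlenbeck semigroups of Ko and Park are hypercontractive from $L_2$ to $L_p$, and that $e^{2\tau t_p}$ is of order $p-1$, where $t_p$ is the optimal time and $\tau$ is the spectral gap. We give a short proof of this theorem from the Leibniz rule, H\"older's inequality and an induction on the degree. The proof needs no estimates for orthogonal polynomials and no logarithmic Sobolev inequality, and it gives $t_p$ exactly when $p$ is an even integer.
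\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Hypercontractivity goes back to Nelson's work on the classical Ornstein-Uhlenbeck semigroup \cite{Nelson} and to Bonami's work on the discrete cube \cite{Bonami}. Gross \cite{Gross} identified the logarithmic Sobolev inequality as its infinitesimal form, and Olkiewicz and Zegarlinski \cite{OZ} extended the theory to noncommutative $L_p$ spaces over non-tracial states.

A basic non-tracial example is the quantum Ornstein-Uhlenbeck semigroup studied by Cipriani, Fagnola and Lindsay \cite{CFL}, also called the thermal semigroup. Carbone and Sasso \cite{CS} proved that it is hypercontractive. It belongs to a family constructed by Ko and Park \cite{KP}, whose members need not commute with the modular group. Sun, Xu and Zhang \cite{SXZ} proved hypercontractivity for the whole family and found the order of the optimal time. The purpose of this note is to give an elementary proof of their theorem.

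We keep the notation of \cite{SXZ}. Let $(e_n)_{n\geq 0}$ be the standard basis of $H=\ell_2(\mathbb N)$, and put
\[
ae_n=\sqrt n\,e_{n-1},\qquad a^*e_n=\sqrt{n+1}\,e_{n+1},\qquad
Q=\frac{a+a^*}{\sqrt2},\qquad P=\frac{a-a^*}{\sqrt2\,i}.
\]
The Gibbs state at inverse temperature $\beta>0$ has the density $\rho$ given by
\[
\rho e_n=\rho_ne_n,\qquad \rho_n=(1-e^{-\beta})e^{-\beta n}.
\]
We write $S_p$ for the Schatten class on $H$ and $\|\cdot\|_p$ for its norm.

The family is indexed by real numbers $\alpha_1,\alpha_2,\alpha_3$ with
\[
(1+\alpha_2^2)\tanh(\beta/2)=-2\alpha_1,\qquad
(\alpha_1^2+\alpha_3^2)\tanh(\beta/2)=2\alpha_2\alpha_3 .
\]
With $\gamma=(1+\alpha_2^2)^{-1}$, the formal generator is
\begin{align*}
G(x)={}&\tfrac12[P,[P,x]]+\tfrac{\gamma}{2}(\alpha_1^2+\alpha_3^2)[Q,[Q,x]]\\
&-i\gamma\alpha_1\big(Q[P,x]+[P,x]Q\big)-i\gamma\alpha_2\alpha_3\big(P[Q,x]+[Q,x]P\big).
\end{align*}
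Ko and Park realize $\rho^{1/4}x\rho^{1/4}\mapsto\rho^{1/4}G(x)\rho^{1/4}$ as a positive self-adjoint operator $\mathcal G^{(2)}$ on $S_2$. Its spectral decomposition is recalled in Proposition \ref{prop:KP}, and its spectral gap is
\[
\tau=\min\{\tau_1,\tau_2\},\qquad\text{where}\quad \tau_1=-2\gamma\alpha_1>0,\quad \tau_2=2\gamma\alpha_2\alpha_3>0 .
\]
We put $P_t=e^{-t\mathcal G^{(2)}}$.

For $1\leq p<\infty$, Kosaki's space $L_p(\rho)$ \cite{Kosaki} is the completion of $\rho^{1/2}B(H)\rho^{1/2}$ for the norm $\|\rho^{1/2}x\rho^{1/2}\|_{L_p(\rho)}=\|\rho^{1/(2p)}x\rho^{1/(2p)}\|_p$. Since finitely supported matrices are dense in $S_p$, it consists of the operators
\begin{equation}\label{eq:Lp}
x=\rho^{\frac12-\frac1{2p}}X\rho^{\frac12-\frac1{2p}},\quad X\in S_p,\qquad\text{with}\quad \|x\|_{L_p(\rho)}=\|X\|_p .
\end{equation}
The semigroup acts on $L_2(\rho)$ by
\[
T_t^{(2)}(\rho^{1/4}\xi\rho^{1/4})=\rho^{1/4}P_t(\xi)\rho^{1/4},\qquad \xi\in S_2 .
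\]
We prove \cite[Theorem 1.1]{SXZ} in the following explicit form.

\begin{thm}\label{MainThm}
Let $2<p<\infty$. There is a time $t_p>0$ such that
\begin{equation}\label{eq:HC}
\|T_t^{(2)}(x)\|_{L_p(\rho)}\leq\|x\|_{L_2(\rho)}\qquad\text{for all } x\in L_2(\rho)
\end{equation}
if and only if $t\geq t_p$. This optimal time satisfies
\begin{equation}\label{eq:order}
\tfrac13\,(p-1)\leq e^{2\tau t_p}\leq 3\cosh(\beta/2)\,(p-1).
\end{equation}
If $p$ is an even integer, then $e^{2\tau t_p}=B_p$, where
\begin{equation}\label{eq:Bp}
B_p=\sum_{k=1}^{p-1}e^{\beta(\frac12-\frac kp)}
=\frac{\sinh\big(\beta(p-1)/(2p)\big)}{\sinh\big(\beta/(2p)\big)} .
\end{equation}
\end{thm}

Let us compare the available proofs. In \cite{SXZ}, a polynomial in $a$ and $a^*$ is split into its diagonals, as in \cite{CS}. The diagonals are estimated by means of Meixner polynomials and an induction on their position. A combinatorial expansion at even exponents then turns these bounds into a contraction.

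A second route goes through logarithmic Sobolev inequalities for the thermal semigroup. Their sharp one-mode form is due to Beigi and Rahimi-Keshari \cite{BK}; see Beigi and Mehrabi \cite{BM} for the multimode $2$-logarithmic Sobolev inequality. Along this route Liu, Wan and Wu \cite{LWW} proved hypercontractivity for a large class of Gaussian quantum Markov semigroups. They also determined the exact time for the one-mode thermal semigroup \cite[Proposition 4.4]{LWW}. As $P_t$ is the product of a time-rescaled thermal semigroup and a contraction of $S_2$, that result also controls $t_p$. We therefore claim no novelty for the value of the optimal time, which we compute only at even exponents. The ratio in \eqref{eq:Bp} is also the sharp constant in Wu's theorem for $q$-Araki-Woods algebras \cite{Wu}, proved by a central limit argument from a logarithmic Sobolev inequality on qubits.

Our proof uses none of these results. It is modelled on a known commutative argument, which can be found for instance in \cite[proof of (4.2)]{Chaos}. If $F$ is a real element of the Wiener chaos of order $d$ and $p$ is even, integration by parts gives
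\[
d\,\mathbb E[F^p]=(p-1)\,\mathbb E\big[F^{p-2}|\nabla F|^2\big].
\]
H\"older's inequality and induction on $d$ then yield $\|F\|_p\leq(p-1)^{d/2}\|F\|_2$. We make two changes. First, derivatives become twisted commutators with $a$ and $a^*$, and their Leibniz rule turns $p-1$ into the sum $B_p$. Second, we apply the estimate to the derivative of the $L_p$ norm along a semigroup. This treats all degrees together and produces a contraction at once.

The other ingredients also have precedents. Differentiating a norm along a semigroup is Gross's method \cite{Gross}, although here the exponent stays fixed. Carlen and Maas \cite{CM} used commutators with $a$ and $a^*$, and their intertwining with the thermal semigroup, to prove entropy decay. The reduction of the upper bound to even exponents is used in \cite{SXZ}, and the test vectors for our lower bound are mentioned in the last remark of that paper.

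Section \ref{Preliminaries} recalls the eigenvectors of $\mathcal G^{(2)}$ and introduces the twisted commutators. Section \ref{twokey} contains the integration by parts and the induction. Theorem \ref{MainThm} is deduced in Section \ref{Proof}.

\section{Preliminaries}\label{Preliminaries}

We identify operators on $H$ with their matrices $X_{mn}=\langle e_m,Xe_n\rangle$ and write $\langle X,Y\rangle=\Tr(X^*Y)$. The matrices with finitely many nonzero diagonals form a $*$-algebra, which contains $a$, $a^*$ and all real powers of $\rho$. Let $\cS$ be the set of such matrices whose entries decay exponentially. It is a $*$-subalgebra of $S_1$, and it is stable under multiplication by $a$ and $a^*$ on either side. For $X\in\cS$ we have
\[
\Tr(aX)=\sum_{n\geq0}\sqrt{n+1}\,X_{n+1,n}=\Tr(Xa),
\]
and likewise for $a^*$. Our trace computations take place in $\cS$, so no questions of domain arise.

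Put $(b_1,\beta_1)=(a,\beta)$ and $(b_2,\beta_2)=(a^*,-\beta)$. Then, for real $u$,
\begin{equation}\label{eq:modular}
\rho^ub_j=e^{\beta_ju}\,b_j\rho^u,\qquad \rho^ub_j^*=e^{-\beta_ju}\,b_j^*\rho^u .
\end{equation}
Let $\kappa=(2\sinh(\beta/2))^{-1/2}$. For $j=1,2$ and real $s$, define the twisted commutators
\begin{align*}
\delta_{j,s}(X)&=\kappa\big(e^{\beta_js/2}\,b_jX-e^{-\beta_js/2}\,Xb_j\big),\\
\delta_{j,s}^*(X)&=\kappa\big(e^{\beta_js/2}\,b_j^*X-e^{-\beta_js/2}\,Xb_j^*\big).
\end{align*}
For $X,Y\in\cS$, the definitions give
\begin{equation}\label{eq:adjoint}
\langle X,\delta_{j,s}^*(Y)\rangle=\langle\delta_{j,s}(X),Y\rangle,\qquad
\delta_{j,s}(X^*)=-\big(\delta_{3-j,s}(X)\big)^* .
\end{equation}

The annihilation operators of Ko and Park are
\[
D_j=\delta_{j,1/2},\qquad A_1=\frac{D_1-D_2}{\sqrt2},\qquad A_2=\frac{D_1+D_2}{\sqrt2}.
\]
They vanish on $\xi_0=\rho^{1/2}$ by \eqref{eq:modular}. The relation $[a,a^*]=1$ gives $[A_1,A_2]=[A_1,A_2^*]=0$ and $[A_1,A_1^*]=[A_2,A_2^*]=1$. The following description of the semigroup, which is also the starting point of \cite{SXZ}, is all that we take from \cite{KP}.

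\begin{proposition}[{\cite[Lemma 4.1(a) and Theorem 5.2]{KP}}]\label{prop:KP}
The vectors
\[
\xi_{m,n}=\frac{1}{\sqrt{m!\,n!}}\,(A_1^*)^m(A_2^*)^n\xi_0,\qquad m,n\geq0,
\]
form an orthonormal basis of $S_2$, and $P_t\xi_{m,n}=e^{-t(m\tau_1+n\tau_2)}\xi_{m,n}$.
\end{proposition}

Let $E_k={\rm span}\{\xi_{m,n}:m+n=k\}$ be the space of vectors of degree $k$, and let $\Hfin$ be the algebraic sum of the $E_k$. By the commutation relations, $D_j$ maps $E_k$ into $E_{k-1}$, where $E_{-1}=\{0\}$, and the operator
\[
\cN=A_1^*A_1+A_2^*A_2=D_1^*D_1+D_2^*D_2
\]
acts on $E_k$ as multiplication by $k$. In particular,
\begin{equation}\label{eq:energy}
\|D_1\eta\|_2^2+\|D_2\eta\|_2^2=k\|\eta\|_2^2,\qquad \eta\in E_k .
\end{equation}

For $p\geq2$ and $\xi\in S_2$, define the matrix
\[
\Lambda_p\xi=\rho^{\frac1{2p}-\frac14}\,\xi\,\rho^{\frac1{2p}-\frac14},\qquad\text{that is,}\quad
(\Lambda_p\xi)_{mn}=(\rho_m\rho_n)^{\frac1{2p}-\frac14}\,\langle e_m,\xi e_n\rangle .
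\]
Moving the powers of $\rho$ past $b_j$ and $b_j^*$ with \eqref{eq:modular}, we obtain on $\Hfin$
\begin{equation}\label{eq:intertwine}
\Lambda_pD_j=\delta_{j,1/p}\,\Lambda_p,\qquad \Lambda_pD_j^*=\delta^*_{j,1-1/p}\,\Lambda_p .
\end{equation}
Since $\Lambda_p\xi_0=\rho^{1/p}$, the second identity shows that $\Lambda_p$ maps $\Hfin$ into $\cS$.

\section{Two key lemmas}\label{twokey}

In this section $p\geq2$ is an even integer, $B_p$ is given by \eqref{eq:Bp}, and $\Lambda=\Lambda_p$.

\subsection{First key lemma}
We begin with the integration by parts.

\begin{lemma}\label{lem:parts}
Let $\xi\in\Hfin$, $X=\Lambda\xi$ and $Z=X(X^*X)^{p/2-1}$. Then
\[
|\langle Z,\Lambda\cN\xi\rangle|\leq B_p\,\|X\|_p^{p-2}\big(\|\Lambda D_1\xi\|_p^2+\|\Lambda D_2\xi\|_p^2\big).
\]
\end{lemma}

\begin{proof}
Put $Y_j=\Lambda D_j\xi=\delta_{j,1/p}(X)$ and $y_j=\|Y_j\|_p$. By \eqref{eq:intertwine} and \eqref{eq:adjoint},
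\begin{equation}\label{eq:parts}
\langle Z,\Lambda\cN\xi\rangle=\sum_{j=1}^2\big\langle Z,\delta^*_{j,1-1/p}(Y_j)\big\rangle
=\sum_{j=1}^2\big\langle\delta_{j,1-1/p}(Z),Y_j\big\rangle .
\end{equation}
Write $Z=X_1\cdots X_{p-1}$, with $X_k=X$ for odd $k$ and $X_k=X^*$ for even $k$. We have the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\delta_{j,1-1/p}(Z)=\sum_{k=1}^{p-1}e^{\beta_j(\frac12-\frac kp)}\,X_1\cdots X_{k-1}\,\delta_{j,1/p}(X_k)\,X_{k+1}\cdots X_{p-1}.
\end{equation}
Indeed, set $U_k=\kappa\, e^{\beta_j(p-1-2k)/(2p)}X_1\cdots X_k\,b_j\,X_{k+1}\cdots X_{p-1}$ for $0\leq k\leq p-1$. The $k$-th summand in \eqref{eq:Leibniz} is $U_{k-1}-U_k$, and the left side is $U_0-U_{p-1}$.

By \eqref{eq:adjoint}, the norm $\|\delta_{j,1/p}(X_k)\|_p$ equals $y_j$ for odd $k$ and $y_{3-j}$ for even $k$. Let $B'$ and $B''$ be the sums of the coefficients $e^{\beta_j(1/2-k/p)}$ over odd and over even $k$, respectively. They do not depend on $j$, because $k\mapsto p-k$ preserves parity, and $B'+B''=B_p$. Now insert \eqref{eq:Leibniz} into \eqref{eq:parts}. Each term is the trace of a product of $p$ elements of $S_p$, so H\"older's inequality gives
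\[
|\langle Z,\Lambda\cN\xi\rangle|\leq\|X\|_p^{p-2}\big(B'(y_1^2+y_2^2)+2B''y_1y_2\big)
\leq B_p\,\|X\|_p^{p-2}(y_1^2+y_2^2).\qedhere
\]
\end{proof}

\subsection{Second key lemma}
The vectors $D_j\xi$ have lower degree than $\xi$, so Lemma \ref{lem:parts} can be iterated.

\begin{lemma}\label{lem:induction}
If $\xi=\sum_{k=0}^d\eta_k$ with $\eta_k\in E_k$, then
\[
\|\Lambda\xi\|_p^2\leq\sum_{k=0}^dB_p^k\,\|\eta_k\|_2^2 .
\]
\end{lemma}

\begin{proof}
We argue by induction on $d$. For $d=0$ there is equality, since $\|\rho^{1/p}\|_p=\|\xi_0\|_2=1$.

Let $d\geq1$ and $\xi\neq0$. For $0\leq r\leq1$, put
\[
\xi(r)=\sum_{k=0}^dr^k\eta_k,\qquad X=\Lambda\xi(r),\qquad Z=X(X^*X)^{p/2-1},\qquad f(r)=\|X\|_p^2 .
\]
The function $f^{p/2}=\Tr\big((X^*X)^{p/2}\big)$ is a polynomial in $r$, and it is positive for $r>0$. So $f$ is continuous on $[0,1]$ and smooth on $(0,1]$. Since $r\xi'(r)=\cN\xi(r)$, differentiating the trace gives
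\[
\frac p2\,\|X\|_p^{p-2}\,rf'(r)=r\,\frac{d}{dr}\Tr\big((X^*X)^{p/2}\big)=p\operatorname{Re}\langle Z,\Lambda\cN\xi(r)\rangle .
\]
We apply Lemma \ref{lem:parts} to $\xi(r)$, then the induction hypothesis to $D_j\xi(r)=\sum_{k=1}^dr^kD_j\eta_k$, and finally \eqref{eq:energy}:
\[
rf'(r)\leq2B_p\sum_{j=1}^2\|\Lambda D_j\xi(r)\|_p^2
\leq2B_p\sum_{j=1}^2\sum_{k=1}^dB_p^{k-1}r^{2k}\|D_j\eta_k\|_2^2
=\sum_{k=1}^d2k\,r^{2k}B_p^k\,\|\eta_k\|_2^2 .
\]
Dividing by $r$ and integrating over $(0,1)$, we get $f(1)-f(0)\leq\sum_{k=1}^dB_p^k\|\eta_k\|_2^2$. This is the claim, because $f(1)=\|\Lambda\xi\|_p^2$ and $f(0)=\|\eta_0\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{Proof}

Let $p\geq2$ and $t\geq0$. Write $x\in L_2(\rho)$ as $\rho^{1/4}\xi\rho^{1/4}$. By \eqref{eq:Lp}, the inequality \eqref{eq:HC} says that $\Lambda_pP_t\xi\in S_p$ and
\begin{equation}\label{eq:HC2}
\|\Lambda_pP_t\xi\|_p\leq\|\xi\|_2
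\end{equation}
for all $\xi\in S_2$. It suffices to have \eqref{eq:HC2} on the dense subspace $\Hfin$. Indeed, if $\zeta_l\in\Hfin$ tends to $\xi$ in $S_2$, then $\Lambda_pP_t\zeta_l$ is a Cauchy sequence in $S_p$ which converges entrywise to $\Lambda_pP_t\xi$.

For $\xi\in\Hfin$, the left side of \eqref{eq:HC2} is continuous in $t$. Also, $(P_t)$ is a semigroup of contractions of $S_2$. Hence the times for which \eqref{eq:HC} holds form an interval $[t_p,\infty)$, where $t_p=\infty$ if there are none.

\subsection{Upper bound of the optimal time for even $p$}
Suppose that $e^{2\tau t}\geq B_p$, and let $\xi=\sum_k\eta_k\in\Hfin$ with $\eta_k\in E_k$. By Proposition \ref{prop:KP}, we have $P_t\eta_k\in E_k$ and $\|P_t\eta_k\|_2\leq e^{-k\tau t}\|\eta_k\|_2$. Lemma \ref{lem:induction} gives
\[
\|\Lambda_pP_t\xi\|_p^2\leq\sum_k\big(B_pe^{-2\tau t}\big)^k\|\eta_k\|_2^2\leq\|\xi\|_2^2 .
\]
Thus $e^{2\tau t_p}\leq B_p$.

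\subsection{Lower bound of the optimal time for even $p$}
By \eqref{eq:modular},
\[
\xi_{1,0}=\kappa^{-1}\rho^{1/4}Q\rho^{1/4},\qquad i\,\xi_{0,1}=\kappa^{-1}\rho^{1/4}P\rho^{1/4}.
\]
One of these two unit vectors, call it $\eta$, satisfies $P_t\eta=e^{-\tau t}\eta$. The matrices $\eta$ and $V=\Lambda_p\eta$ are self-adjoint, and their $(m,n)$ entries vanish unless $|m-n|=1$. For real $\e$, consider the polynomial
\[
g(\e)=\|\rho^{1/p}+\e V\|_p^p=\Tr\big((\rho^{1/p}+\e V)^p\big).
\]
We have $g(0)=1$ and $g'(0)=p\Tr(\rho^{1-1/p}V)=0$. Moreover,
\[
g''(0)=p\sum_{k=1}^{p-1}\Tr\big(\rho^{\frac{k-1}p}\,V\rho^{\frac{p-1-k}p}\,V\big)
=p\sum_{m,n}|\eta_{mn}|^2\sum_{k=1}^{p-1}\Big(\frac{\rho_n}{\rho_m}\Big)^{\frac12-\frac kp}=pB_p ,
\]
because $\rho_n/\rho_m=e^{\pm\beta}$ when $|m-n|=1$, and the inner sum equals $B_p$ for either sign. If $t\geq t_p$, then \eqref{eq:HC2} for $\xi=\xi_0+\e\eta$ reads
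\[
1+\frac p2\,B_pe^{-2\tau t}\e^2+O(\e^3)=g(e^{-\tau t}\e)\leq(1+\e^2)^{p/2}.
\]
Letting $\e\to0$ gives $e^{2\tau t}\geq B_p$. Together with the upper bound, this proves $e^{2\tau t_p}=B_p$ for every even $p\geq2$.

\subsection{General exponents}
Let $2\leq p<q$ and $u=\frac1{2p}-\frac1{2q}$. Since $\|\rho^u\|_{1/u}=1$, H\"older's inequality gives
\[
\|\Lambda_p\xi\|_p=\|\rho^u(\Lambda_q\xi)\rho^u\|_p\leq\|\Lambda_q\xi\|_q,\qquad\xi\in\Hfin .
\]
Hence $t_p$ is nondecreasing in $p$.

Now fix $p>2$ and let $q$ be the even integer with $q\leq p<q+2$. Then
\begin{equation}\label{eq:sandwich}
B_q\leq e^{2\tau t_p}\leq B_{q+2}.
\end{equation}
Pairing the terms $k$ and $q-k$ in \eqref{eq:Bp} shows that $B_q=\sum_{k=1}^{q-1}\cosh\big(\beta(\frac12-\frac kq)\big)$, and similarly for $B_{q+2}$. Each summand lies between $1$ and $\cosh(\beta/2)$. As $q+1\leq3(q-1)$, we obtain
\[
B_q\geq q-1\geq\frac{p-1}{3},\qquad B_{q+2}\leq(q+1)\cosh(\beta/2)\leq3\cosh(\beta/2)\,(p-1).
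\]
This proves \eqref{eq:order}.

Finally, let $\xi$ be the projection onto $\mathbb Ce_0$. Then $\|\Lambda_p\xi\|_p=\rho_0^{1/p-1/2}>1=\|\xi\|_2$, so \eqref{eq:HC2} fails at $t=0$. Hence $t_p>0$, and Theorem \ref{MainThm} is proved. \qed

\begin{rem}
The bounds \eqref{eq:sandwich} also give the leading constant for large real $p$. By \eqref{eq:Bp},
\[
\lim_{p\to\infty}\frac{e^{2\tau t_p}}{p-1}=\frac{\sinh(\beta/2)}{\beta/2}.
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM} S. Beigi and H. Mehrabi, \emph{From qubit tensorization to Gaussian optimizers in bosonic systems}, preprint (2026), arXiv:2610.28902.

\bibitem{BK} S. Beigi and S. Rahimi-Keshari, \emph{A meta logarithmic-Sobolev inequality for phase-covariant Gaussian quantum channels}, Ann. Henri Poincar\'e \textbf{26} (2025).

\bibitem{Bonami} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), no.~2, 335--402.

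\bibitem{CS} R. Carbone and E. Sasso, \emph{Hypercontractivity for a quantum Ornstein-Uhlenbeck semigroup}, Probab. Theory Related Fields \textbf{140} (2008), 505--522.

\bibitem{CM} E. A. Carlen and J. Maas, \emph{Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance}, J. Funct. Anal. \textbf{273} (2017), 1810--1869.

\bibitem{CFL} F. Cipriani, F. Fagnola and J. M. Lindsay, \emph{Spectral analysis and Feller property for quantum Ornstein-Uhlenbeck semigroups}, Comm. Math. Phys. \textbf{210} (2000), 85--105.

\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{KP} C. K. Ko and Y. M. Park, \emph{Construction of a family of quantum Ornstein-Uhlenbeck semigroups}, J. Math. Phys. \textbf{45} (2004), 609--627.

\bibitem{Kosaki} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. \textbf{56} (1984), 29--78.

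\bibitem{LWW} Z. Liu, J. Wan and J. Wu, \emph{Entropy contraction and hypercontractivity for Gaussian quantum Markov semigroups}, preprint (2026), arXiv:2610.06201.

\bibitem{Nelson} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem{OZ} R. Olkiewicz and B. Zegarlinski, \emph{Hypercontractivity in noncommutative $L_p$ spaces}, J. Funct. Anal. \textbf{161} (1999), 246--285.

\bibitem{Chaos} \emph{Sharp moment comparisons for Gaussian chaoses}, preprint (2026), arXiv:2612.29892.

\bibitem{SXZ} L. Sun, Z. Xu and H. Zhang, \emph{Hypercontractivity for a family of quantum Ornstein-Uhlenbeck semigroups}, preprint (2026), arXiv:2602.16329.

\bibitem{Wu} J. Wu, \emph{Sharp logarithmic Sobolev inequalities for $q$-Araki-Woods Ornstein-Uhlenbeck semigroups}, preprint (2026), arXiv:2610.33686.

\end{thebibliography}

\end{document}
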